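\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\load}{\mathsf{load}}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\inprod{\langle}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
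\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\begin{document}

\title{Optimal Online Facility Location with\\ Symmetric and Submodular Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online facility location when the connection costs are aggregated by a norm. Patton, Russo, and Singla gave randomized $O(\log\rho)$-competitive algorithms for submodular and for symmetric norms, where $\rho=\|(1,\dots,1)\|/\min_i\|e_i\|$, and an $\Omega(\log\rho/\log\log\rho)$ lower bound for symmetric norms. We close this gap and determine the leading constant: for \emph{every} symmetric norm, the optimal competitive ratio is $(1+o(1))\ln\rho/\ln\ln\rho$. The upper bound is deterministic and allows arbitrary opening costs, while the lower bound holds for randomized algorithms and uniform costs. We prove the same deterministic upper bound for all submodular norms. For these norms $\rho$ does not determine the optimal ratio, but we show that our algorithm, suitably tuned, is within a factor $36$ of the best randomized algorithm for each of them.
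\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}
\clearpage

\section{Introduction}

Facility location trades the cost of opening facilities against the distances that clients must travel. How hard this trade-off is to make online depends on how the distances are aggregated. For their sum, Meyerson \cite{Mey01} gave an $O(\log n)$-competitive algorithm on $n$ requests, and Fotakis \cite{Fot08} showed that the optimal ratio is $\Theta(\log n/\log\log n)$. For their maximum, a constant ratio is possible. Between these objectives lie the $\ell_p$ norms, the Top-$k$ norms, and general symmetric norms.

Patton, Russo, and Singla \cite{PRS23} identified a parameter $\rho$ of the norm that interpolates between the two cases. They introduced submodular norms, extended Meyerson's randomized algorithm to them with ratio $O(\log\rho)$, and transferred this ratio to symmetric norms by approximation. Their lower bound for symmetric norms is smaller by a factor of $\log\log\rho$. Their approach faces an obstacle here: they also show that replacing a symmetric norm by a submodular one can cost a factor $\Omega(\log\rho/\log\log\rho)$, before any online decision is made. This leaves the following question.

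\begin{quote}
\emph{Given a symmetric or submodular norm, what is the optimal competitive ratio for online facility location, and is randomness needed to attain it?}
\end{quote}

We answer it up to a factor $1+o(1)$ for every symmetric norm, and we give an algorithm that is optimal up to a constant factor for every submodular norm. All our algorithms are deterministic.

\subsection{Norms and the Online Problem}

We use norms only on $\R^n_+$. A norm is \emph{monotone} if $\|a\|\le\|b\|$ whenever $0\le a\le b$. Such a norm satisfies $\|a\|=\max_{w\in\cD}\inprod{w,a}$, where
\[
\cD:=\{w\in\R^n_+:\inprod{w,a}\le\|a\|\text{ for all }a\in\R^n_+\}
\]
is compact and convex. We write $\ones_S$ for the indicator vector of $S$, $\ones$ for $\ones_{[n]}$, and $a_S$ for $a$ with the coordinates outside $S$ set to zero. The subscripts $\le k$ and $<k$ stand for the corresponding sets of indices, so $\ones_{\le k}=\ones$ when $k\ge n$. The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum.

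\begin{definition}[Symmetric and Submodular Norms]
A monotone norm is \emph{symmetric} if permuting coordinates does not change it. It is \emph{submodular} \cite{PRS23} if $\|a\vee b\|+\|a\wedge b\|\le\|a\|+\|b\|$ for all $a,b\in\R^n_+$.
\end{definition}

\begin{definition}[Norm Parameters \cite{PRS23}]
For a monotone norm, let $\rho:=\|\ones\|/\min_i\|e_i\|$ and $\sigma:=\|\ones\|/\max_i\|e_i\|$. A symmetric norm has $\sigma=\rho\le n$.
\end{definition}

\paragraph*{Online Facility Location}
The algorithm knows a monotone norm, a metric space $(\cM,d)$, and opening costs $f:\cM\to\R_+$. We take $\cM$ to be finite so that minima are attained. Requests $x_1,\dots,x_n\in\cM$ arrive in order. After seeing $x_i$, the algorithm extends its set of open facilities from $F_{i-1}$ to $F_i$ and connects $x_i$ at distance $d_i:=d(x_i,F_i)$. Here $F_0=\emptyset$ and $d(x,\emptyset)=\infty$. Its cost is
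\[
\ALG:=f(F_n)+\|\bd\|,\qquad\text{where } f(F):=\sum_{z\in F}f(z)\text{ and }\bd:=(d_1,\dots,d_n).
\]
Allowing only one opening per request, as in \cite{PRS23}, makes no difference, since an opening can be postponed until the facility is first used.

For a nonempty \emph{reference set} $F^*\subseteq\cM$, let $c_i\in F^*$ be a point nearest to $x_i$, and let $d_i^*:=d(x_i,c_i)$. The minimum of $f(F^*)+\|\bd^*\|$ is $\OPT$. An algorithm is $\alpha$-competitive if $\E[\ALG]\le\alpha\cdot\OPT$ on every instance, with the requests fixed in advance.

\subsection{Results}

In the statements below, $o(1)$ is a term of size $O(\ln\ln\ln\rho/\ln\ln\rho)$ as $\rho\to\infty$, with $\sigma$ in place of $\rho$ in Theorem~\ref{thm:lower}. The hidden constant depends on neither $n$ nor the norm. For bounded $\rho$, our upper bounds are $O(1)$.

\paragraph*{Submodular Norms}
The main facility location theorem of \cite[Theorem 1.8]{PRS23} gives a randomized algorithm of cost $O(\log\rho)f(F^*)+O(1)\|\bd^*\|$. We obtain a deterministic algorithm with a trade-off between the two coefficients.

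\begin{theorem}\label{thm:submod}
Let $\|\cdot\|$ be a submodular norm, and let $\theta\ge2$ and $q>0$. There is a deterministic online algorithm such that, for every reference set $F^*$ and every $\varepsilon\in(0,1)$,
\[
(1-\varepsilon)\,\ALG\le\Big(1+\frac1q\Big)\ceil*{\log_\theta\frac\rho\varepsilon}\,f(F^*)+(1+q)(2\theta+1)\,\|\bd^*\|.
\]
For suitable $\theta$ and $q$, it is $(1+o(1))\frac{\ln\rho}{\ln\ln\rho}$-competitive.
\end{theorem}

The choice $\theta=2$, $q=1$, $\varepsilon=1/2$ gives cost at most $4\ceil{\log_2 2\rho}f(F^*)+20\|\bd^*\|$, which is the guarantee of \cite{PRS23} without randomness. In our algorithm, each request bids toward facilities that would shorten its connection by a large factor, and a facility opens once the bids pay for it. As in \cite{PRS23}, the amounts involved are marginals of an auxiliary cost vector.

\paragraph*{Symmetric Norms}
Our main result is the same ratio for every symmetric norm, with a matching lower bound.

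\begin{theorem}\label{thm:sym}
For every symmetric norm, there is a deterministic $(1+o(1))\frac{\ln\rho}{\ln\ln\rho}$-competitive algorithm for arbitrary opening costs. It runs in polynomial time given a value oracle for the norm.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every monotone norm, every randomized algorithm has competitive ratio at least $(1-o(1))\frac{\ln\sigma}{\ln\ln\sigma}$, even for uniform opening costs.
\end{theorem}

\begin{corollary}
For every symmetric norm, the optimal competitive ratio is $(1+o(1))\frac{\ln\rho}{\ln\ln\rho}$, with or without randomness, and for uniform or arbitrary opening costs.
\end{corollary}

Theorem~\ref{thm:sym} improves the $O(\log\rho)$ bound of \cite[Corollary 1.9]{PRS23}, and Theorem~\ref{thm:lower} sharpens the $\Omega(\log\sigma/\log\log\sigma)$ bound of \cite[Appendix B.3]{PRS23}. For example, the ratio for the Top-$k$ norm is $(1+o(1))\ln k/\ln\ln k$, however large $n$ is. For $\ell_1$, the corollary identifies the constant in Fotakis's $\Theta(\log n/\log\log n)$ bound.

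The proof of Theorem~\ref{thm:sym} uses no submodular approximation. We assign a threshold to each distance scale. Connecting that many requests at all scales together is affordable, and yet every cheap solution stays far below the thresholds at almost all scales. The few exceptional scales are detected online and handled by a second kind of bid.

\paragraph*{Optimality for Each Submodular Norm}
Theorems~\ref{thm:submod} and~\ref{thm:lower} match when $\sigma=\rho^{1-o(1)}$. In general, two submodular norms with the same $\rho$ and $\sigma$ can have optimal ratios $O(1)$ and $\Omega(n)$ (Remark~\ref{rem:order}). Our algorithm is nevertheless optimal up to a constant in all cases.

\begin{theorem}\label{thm:each}
Fix a submodular norm, and let $R$ be the infimum of the competitive ratios of randomized algorithms for this norm with arbitrary opening costs. The algorithm of Theorem~\ref{thm:submod} with $q=1$ and any $\theta\ge4R$ is $9\theta$-competitive. In particular, a deterministic $36R$-competitive algorithm exists.
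\end{theorem}

The proof turns any expensive run of our algorithm into a distribution of instances that is hard for all algorithms.

Finally, one may ask whether the two-coefficient guarantee $O(\log\rho)f(F^*)+O(1)\|\bd^*\|$, which holds for every reference set when the norm is submodular, extends to symmetric norms. It does not.

\begin{theorem}\label{thm:sep}
For every integer $C\ge1$, there are symmetric norms with arbitrarily large $\rho$ for which the following holds. If a randomized algorithm satisfies $\E[\ALG]\le(\ln\rho)^Cf(F^*)+\beta\|\bd^*\|$ for every uniform-cost instance and every reference set $F^*$, then $\beta=\Omega_C((\ln\rho)^{1/6})$.
\end{theorem}

\subsection{Further Related Work}

To our knowledge, the bounds of \cite{PRS23} were the best known for symmetric and for submodular norms. Recent work on online facility location has concentrated on random arrival orders \cite{KNR23,HJ26,PT26,GLR26}, including a version with weighted requests \cite{CV23}. General norm objectives have been studied for online covering and load balancing in \cite{KMS23,KMS24,KMPS26}. Stochastic probing, the other main application in \cite{PRS23}, is pursued in \cite{LLZ25,RS26}; we do not treat it here.

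Several of our ingredients come from earlier work. Paying for facilities with bids is the primal-dual method of Jain and Vazirani \cite{JV01}, used online by Fotakis \cite{Fot07}. Fotakis's optimal $\ell_1$ algorithm \cite{Fot08} accumulates the potential of unsatisfied requests in a small ball, and our lower bounds are built from his hidden-path trees. Rescaling the rate at which facilities open, as our parameter $q$ does, appears in \cite{KNR23}. Our thresholds adapt the minimax argument for stable lotteries of Cheng, Jiang, Munagala, and Wang \cite{CJMW19}, and the rounding by quantiles of Jiang, Munagala, and Wang \cite{JMW20}. The fixed point in Section~\ref{sec:sharp} is in the spirit of Lozanovskii's factorization \cite{Loz69}.

\paragraph*{Paper Outline.}
Section~\ref{sec:bids} sets up the bids used by both algorithms. Sections~\ref{sec:submod} and~\ref{sec:sym} treat submodular and symmetric norms. Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:each}, and Appendix~\ref{sec:sep} proves Theorem~\ref{thm:sep}.

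\section{Bids and Their Properties}\label{sec:bids}

This section does not involve the norm.

\begin{definition}[Bid]
A \emph{bid} has a location $x\in\cM$, a finite \emph{radius} $r\ge0$, an \emph{amount} $b\ge0$, and a \emph{ratio} $\theta\ge2$. Put $\lambda:=2\theta+1$. The bid \emph{covers} the points $z$ with $d(x,z)<r/\lambda$. It is \emph{live} from when it is placed until a facility is opened at distance at most $r/\lambda$ from $x$. We write $\load(z)$ for the total amount of the live bids that cover $z$.
\end{definition}

Our algorithms obey the following rules, in which the open set $F$ and the loads are taken just before the bid is placed.
\begin{enumerate}[label=(R\arabic*),noitemsep]
\item The radius satisfies $r\le d(x,F)$.
\item Every covered point $z$ satisfies $\load(z)+b\le f(z)$.
\item The bid may \emph{buy} one point $z\notin F$ with $d(x,z)\le r/\lambda$ and $\load(z)+b\ge f(z)$. A facility is then opened at $z$ right after the bid is placed.
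\end{enumerate}
By (R2), we always have $\load(z)\le f(z)$. An algorithm may mix different ratios, and it may also open facilities that no bid buys.

\begin{lemma}\label{lem:bids}
Under these rules, the following hold.
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item The bought facilities cost at most the total amount of all bids.
\item Let $c\in\cM$, $\theta\ge2$, and $s>0$. The bids of ratio $\theta$ that cover $c$ and have radius in $[s,\theta s]$ have total amount at most $f(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $z$ is bought, the new bid and all earlier live bids covering $z$ cease to be live. Their amounts sum to at least $f(z)$. This happens to each bid at most once, which proves (a).

For (b), let the last of these bids have location $x'$ and radius $r'$, and let $F$ be the open set just before it is placed. Suppose an earlier one, with location $x$ and radius $r$, is no longer live at that time. Then $d(x,F)\le r/\lambda$, so by (R1),
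\[
r'\le d(x',F)\le d(x',c)+d(c,x)+d(x,F)<\frac{r'}\lambda+\frac{2r}\lambda .
\]
Since $\lambda-1=2\theta$, this gives $r>\theta r'$, which is impossible for $r,r'\in[s,\theta s]$. So all the earlier bids are still live, and (R2) for the last bid proves (b).
\end{proof}

Fix a reference set $F^*$. A bid placed at $x_i$ by request $i$ is \emph{long} if it covers $c_i$, that is, if $r>\lambda d_i^*$. Otherwise it is \emph{short}. Summing Lemma~\ref{lem:bids}(b) over $c\in F^*$ and over consecutive intervals of radii gives the following.

\begin{corollary}\label{cor:long}
For $0<s<s'$, the long bids of ratio $\theta$ with radius in $[s,s']$ have total amount at most $\ceil{\log_\theta(s'/s)}\,f(F^*)$.
\end{corollary}

\section{Online Facility Location with Submodular Norms}\label{sec:submod}

\paragraph*{Proof outline for Theorem~\ref{thm:submod}}
Following \cite{PRS23}, we maintain auxiliary costs $y_i\ge d_i$ and work with their marginals
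\[
\delta_i(t):=\|y_{<i}+te_i\|-\|y_{<i}\|,\qquad \delta_i:=\delta_i(y_i).
\]
The function $\delta_i(t)$ is continuous, nondecreasing, and unbounded, with $\delta_i(0)=0$, and we have $\sum_i\delta_i=\|y\|$. Each request raises the radius and the amount of its bid together, until the radius reaches an open facility or the bid can buy a new one. Submodularity will bound the short bids, and Corollary~\ref{cor:long} will bound the long ones.

\begin{algo}[parameters $\theta\ge2$ and $q>0$, with $\lambda=2\theta+1$]\label{alg:submod}
On request $x_i$, let $y_i$ be the least $t\ge0$ such that either $t\ge d(x_i,F_{i-1})$, or some $z\in\cM$ satisfies
\begin{equation}\label{eq:stop}
d(x_i,z)\le t/\lambda\quad\text{and}\quad\load(z)+q\,\delta_i(t)\ge f(z).
\end{equation}
Place a bid at $x_i$ with radius $y_i$, amount $q\delta_i$, and ratio $\theta$. If $y_i<d(x_i,F_{i-1})$, the bid buys a point $z$ that satisfied \eqref{eq:stop} at $t=y_i$. Connect $x_i$ to the nearest open facility.
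\end{algo}

The least $t$ exists because the admissible values form a nonempty closed set. Rules (R1) and (R3) hold by construction. For (R2), let $z$ be covered. For $t\in[\lambda d(x_i,z),y_i)$, which is a nonempty interval, the second inequality in \eqref{eq:stop} fails. Continuity then gives $\load(z)+q\delta_i\le f(z)$.

Whether or not a point is bought, $d_i\le y_i$. Together with Lemma~\ref{lem:bids}(a), this yields
\begin{equation}\label{eq:cost}
\ALG\le q\sum_i\delta_i+\|y\|=(1+q)\|y\|.
\end{equation}
We use submodularity only through the following observation from \cite{PRS23}.

\begin{observation}\label{obs:marg}
For every $S\subseteq[n]$, we have $\sum_{i\in S}\delta_i\le\|y_S\|$.
\end{observation}

\begin{proof}
For $i\in S$, submodularity applied to $y_{<i}$ and $y_{S\cap[i]}$ gives $\delta_i\le\|y_{S\cap[i]}\|-\|y_{S\cap[i-1]}\|$. These bounds telescope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:submod}]
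By \eqref{eq:cost}, we may assume $y\ne0$. Let $s:=\varepsilon\|y\|/\|\ones\|$, and let $S$ be the set of requests whose bid is short or has radius below $s$. Then $y_S\le\lambda\bd^*+s\ones$, so Observation~\ref{obs:marg} gives
\[
\sum_{i\in S}\delta_i\le\lambda\|\bd^*\|+\varepsilon\|y\|.
\]
Every radius satisfies $y_i\le\|y\|/\|e_i\|\le s\rho/\varepsilon$. Hence Corollary~\ref{cor:long} gives
\[
q\sum_{i\notin S}\delta_i\le\ceil{\log_\theta(\rho/\varepsilon)}\,f(F^*).
\]
Combining the two bounds, $(1-\varepsilon)\|y\|\le\lambda\|\bd^*\|+q^{-1}\ceil{\log_\theta(\rho/\varepsilon)}f(F^*)$. The stated inequality follows from \eqref{eq:cost}.

Now let $L:=\ln\rho$ be large, and take $q=\ln L$, $\varepsilon=1/L$, and $\theta=L/\ln^3L$. In the resulting bound on $\ALG$, the coefficient of $\|\bd^*\|$ is $O(L/\ln^2L)$. The coefficient of $f(F^*)$ is at most
\[
\frac{1+1/\ln L}{1-1/L}\left(\frac{L+\ln L}{\ln L-3\ln\ln L}+1\right)=\left(1+O\Big(\frac{\ln\ln L}{\ln L}\Big)\right)\frac L{\ln L}.
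\]
The competitive ratio is at most the larger of the two coefficients.
\end{proof}

\section{Online Facility Location with Symmetric Norms}\label{sec:sym}

In this section we prove Theorem~\ref{thm:sym}. Rescale the norm and the costs so that $\|e_1\|=1$. Then $\|a\|_\infty\le\|a\|\le\rho\|a\|_\infty$, so Algorithm~\ref{alg:submod} for the submodular norm $\ell_\infty$, with $\theta=2$ and $q=1$, is $O(\rho)$-competitive. We may therefore assume that $\rho$ exceeds a large absolute constant. Put $L:=\ln\rho$ and $J:=\ceil{\log_2\rho}$.

\paragraph*{Proof outline for Theorem~\ref{thm:sym}}
Given a guess $B$ of $\OPT$, only $J$ dyadic distance scales matter. A request at scale $j$ will bid up to $B/m_j$, with a large ratio $\theta=L^{1-o(1)}$. The long bids then total about $(L/\ln L)f(F^*)$. We choose the thresholds $m_j$ so that the short bids and the connection costs are of lower order. This can fail at a small fraction of the scales, which we recognize by the amount spent there. At those scales we switch to bids of ratio $2$, at a cost of $O(B)$ per scale. Finally, we bound the long bids of ratio $\theta$ across guesses together, so that doubling $B$ does not affect the leading constant.

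\subsection{Thresholds for the Distance Scales}

For $k\in\mathbb Z_{\ge0}^J$ and $a\in\R^n_+$, define
\[
\Phi(k):=\Big\|\sum_{j=1}^J2^{-j}\ones_{\le k_j}\Big\|\qquad\text{and}\qquad N_j(a):=|\{i:a_i\ge2^{-j}\}|.
\]

\begin{observation}\label{obs:phi}
The function $\Phi$ has the following properties.
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item If $t$ is a positive integer and $S_j\subseteq[n]$ satisfy $|S_j|\le tk_j$, then $\|\sum_j2^{-j}\ones_{S_j}\|\le t\Phi(k)$. In particular, $\Phi$ is monotone and $\Phi(tk)\le t\Phi(k)$.
\item $\Phi(k\vee k')\le\Phi(k)+\Phi(k')$.
\item $\Phi(N_1(a),\dots,N_J(a))\le2\|a\|$.
\end{enumerate}
\end{observation}

\begin{proof}
Let $w^\downarrow$ denote $w$ sorted in nonincreasing order. If $w\in\cD$, then $w^\downarrow\in\cD$ by symmetry, and $\inprod{w,\ones_{S_j}}\le t\inprod{w^\downarrow,\ones_{\le k_j}}$. This gives (a). Part (b) follows from monotonicity and the triangle inequality. Part (c) holds because $\sum_j2^{-j}\ones_{\le N_j(a)}\le2a^\downarrow$.
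\end{proof}

\begin{lemma}[Thresholds]\label{lem:thr}
For every $A\ge1$ and every integer $K\ge1$, there is a vector $m$ of $J$ positive integers with $\Phi(m)\le5AK^2\log_2(2J)$ such that
\[
\sum_{j=1}^J\min\Big\{1,\frac{N_j(a)}{m_j}\Big\}\le\frac{3J}K\qquad\text{for every }a\in\R^n_+\text{ with }\|a\|\le A.
\]
It can be computed in polynomial time from a value oracle.
\end{lemma}

\begin{proof}
In the language of \cite{CJMW19,JMW20}, we treat the scales as voters and look for an approximately stable committee. A \emph{profile} is a nondecreasing sequence of $J$ powers of two in $[1,2n]$. Let $\cP$ be the set of profiles with $\Phi\le5A$, and let $\cQ$ be the set of profiles with $\Phi\le5AK$.

If $\|a\|\le A$, round each $\max\{1,N_j(a)\}$ up to a power of two. The resulting profile $k(a)$ has $k_j(a)\le\max\{1,2N_j(a)\}$. Since $\Phi(1,\dots,1)\le1$, Observation~\ref{obs:phi} gives $\Phi(k(a))\le1+4A$. Thus $k(a)\in\cP$.

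Consider the zero-sum game in which a maximizer picks $k\in\cP$, a minimizer picks $k'\in\cQ$, and the payoff is $|\{j:k_j>k'_j\}|$. Against a distribution $\mu$ on $\cP$, the minimizer can play the coordinatewise maximum of $K$ independent samples from $\mu$. This lies in $\cQ$ by Observation~\ref{obs:phi}(b). In each coordinate, a further independent sample strictly exceeds all $K$ of them with probability at most $1/(K+1)$. By the minimax theorem, there is a distribution $\nu$ on $\cQ$ such that
\begin{equation}\label{eq:lottery}
\sum_{j=1}^J\Pr_{k'\sim\nu}[k_j>k'_j]\le J/K\qquad\text{for all }k\in\cP.
\end{equation}

Let $\bar m_j$ be a median of $k'_j$ under $\nu$, chosen in its support. Thus each of the events $k'_j\le\bar m_j$ and $k'_j\ge\bar m_j$ has probability at least $1/2$. Set $m:=K\bar m$.

If $k_j(a)>\bar m_j$, then the $j$th term of \eqref{eq:lottery} for $k=k(a)$ is at least $1/2$. So this happens for at most $2J/K$ indices. Every other index has $N_j(a)/m_j\le1/K$. This proves the bound $3J/K$.

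For every set of indices, averaging over $\nu$ gives some $k'\in\cQ$ with $k'_j\ge\bar m_j$ on at least half of that set. Repeating this on the remaining indices, we dominate $\bar m$ by the maximum of at most $\log_2(2J)$ members of $\cQ$. Hence $\Phi(m)\le K\Phi(\bar m)\le5AK^2\log_2(2J)$.

There are at most $2^{J+\log_2n+2}=O(n^2)$ profiles, since $\rho\le n$. So $\nu$ can be found by a linear program of polynomial size.
\end{proof}

\subsection{The Algorithm}

Set
\[
K:=\ceil{\ln^2L},\qquad\theta:=\floor{L/\ln^9L},\qquad\lambda:=2\theta+1,
\]
and let $m$ be given by Lemma~\ref{lem:thr} with $A=\lambda K$. Then $\theta\ge2$ and
\begin{equation}\label{eq:small}
1+J/K+\Phi(m)=O(L/\ln^2L).
\end{equation}
We also use the fallback thresholds
\[
M_j:=1+\max\{k\in\{0,\dots,n\}:\|\ones_{\le k}\|\le2^{j+1}\},\qquad\text{which satisfy }\|\ones_{\le M_j}\|\le2^{j+1}+1.
\]

We first open all points of cost zero. This serves the instance for free if $\OPT=0$, so assume $\OPT>0$. The algorithm runs in \emph{epochs}, each with a guess $B$. The first guess is the smallest positive opening cost or distance, which is at most $\OPT$. An epoch has counters $D$ and $U_j,V_j$ for $j\in[J]$, all starting at zero. To \emph{end the epoch} means to double $B$ and reset the counters; facilities and bids are kept. A distance $r$ has \emph{scale} $j$ if $4B2^{-j}<r\le8B2^{-j}$. Scale $j$ is \emph{saturated} if $U_j\ge2B$.

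\begin{algo}\label{alg:sym}
On request $x_i$, repeat the following until $x_i$ is connected. Let $r:=d(x_i,F)$ for the current open set $F$, and execute the first case that applies.
\begin{enumerate}[topsep=2pt,itemsep=1pt]
\item If some $V_j\ge2B$, or more than $3J/K$ scales are saturated, end the epoch.
\item If $r\le4B2^{-J}$, connect $x_i$.
\item If $r>4B$, let $z$ be a cheapest point with $d(x_i,z)\le B$. If $D+f(z)\le B$, open $z$ \emph{directly} and add $f(z)$ to $D$. Otherwise end the epoch.
\item Otherwise $r$ has a scale $j\in[J]$. Place a bid at $x_i$ with radius $r$, as follows.
\begin{itemize}[noitemsep,topsep=1pt]
\item If $j$ is not saturated, the bid is \emph{coarse}: it has ratio $\theta$ and cap $B/m_j$.
\item If $j$ is saturated, the bid is \emph{fine}: it has ratio $2$ and cap $B/M_j$.
\end{itemize}
Its amount $b$ is the minimum of the cap and of the slacks $f(z)-\load(z)$ of the covered points $z$. Add $b$ to $U_j$ if the bid is coarse, and to $V_j$ if it is fine. If $b$ equals the slack of some covered point, buy one such point. Otherwise connect $x_i$.
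\end{enumerate}
\end{algo}

Rules (R1)--(R3) hold by construction. A purchase reduces $r$ by a factor of more than $5$, so in each epoch a request bids at most once per scale. It also opens at most one facility directly per epoch. Every cap is at most $B$, and $U_j$ or $V_j$ is increased only when it is below $2B$. Hence $U_j,V_j<3B$ at all times.

\subsection{Analysis}

Let $F^*$ be optimal for the whole request sequence. Call an epoch \emph{late} if $B\ge\OPT/K$, and \emph{early} otherwise.

\begin{claim}\label{clm:short}
In a late epoch, let $t_j$ be the number of short coarse bids at scale $j$. Then
\[
\sum_j\min\{1,t_j/m_j\}\le3J/K.
\]
\end{claim}

\begin{proof}
The vector $a:=\lambda\bd^*/(4B)$ has $\|a\|\le\lambda K=A$. If request $i$ places a short coarse bid at scale $j$, then $\lambda d_i^*\ge r>4B2^{-j}$, so $a_i>2^{-j}$. Hence $t_j\le N_j(a)$, and Lemma~\ref{lem:thr} applies.
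\end{proof}

\begin{claim}\label{clm:end}
An epoch with $B\ge\OPT$ is never ended.
\end{claim}

\begin{proof}
In such an epoch $f(F^*)\le B$, and $d_i^*\le\|\bd^*\|\le B$ for all $i$. We rule out the three ways to end it.

In case 3, the point $c_i$ is a candidate for $z$, so $f(z)\le f(c_i)$. Once $z$ is open, every request with the same center $c_i$ is within distance $3B$ of it. So case 3 occurs at most once per center, and $D+f(z)\le f(F^*)\le B$ always holds there.

By Corollary~\ref{cor:long}, the long fine bids at scale $j$ total at most $B$. A short fine bid at scale $j$ has $5d_i^*\ge r>4B2^{-j}$, so $d_i^*>B2^{-j-1}$. If there are $k$ such bids, then $B2^{-j-1}\|\ones_{\le k}\|\le\|\bd^*\|\le B$, and therefore $k<M_j$. These bids total less than $B$. Hence $V_j<2B$.

The long coarse bids at scale $j$ also total at most $B$. If $j$ is saturated, its short coarse bids therefore total at least $B$, and so $t_j\ge m_j$. By Claim~\ref{clm:short}, at most $3J/K$ scales are saturated.
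\end{proof}

Consequently, every guess is less than $2\,\OPT$, and the guesses sum to at most $4\,\OPT$. The number of epochs is polynomial in the input size, and so is the running time.

\begin{claim}\label{clm:overhead}
In any epoch, the following are each $O(B\cdot L/\ln^2L)$: the cost of the direct openings, the total amount of the fine bids, and the norm of the connection costs of the requests connected in the epoch.
\end{claim}

\begin{proof}
The direct openings cost at most $B$. By case 1, fine bids are placed at no more than $3J/K$ scales, so they total at most $9BJ/K$. We split the connected requests into three groups.

The requests connected in case 2 contribute norm at most $4B2^{-J}\rho\le4B$.

A request connected in case 4 has just bid its full cap. Before a coarse bid at scale $j$ we have $U_j<2B$, so at most $2m_j$ requests are connected right after such a bid. Each has distance at most $8B2^{-j}$. By Observation~\ref{obs:phi}(a), these requests contribute norm at most $16B\Phi(m)$ over all scales together.

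In the same way, at most $2M_j$ requests are connected right after a fine bid at scale $j$. They contribute norm at most $8B2^{-j}\cdot2\|\ones_{\le M_j}\|\le40B$. Summing over the scales with fine bids gives at most $120BJ/K$.

The claim follows from the triangle inequality and \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By Lemma~\ref{lem:bids}(a) and Claim~\ref{clm:overhead}, summed over the epochs, $\ALG$ is at most the total amount of the coarse bids plus $O(L/\ln^2L)\,\OPT$. There are three kinds of coarse bids.

The coarse bids of one epoch total at most $3BJ$. The early guesses sum to at most $2\,\OPT/K$, so the coarse bids of early epochs total at most $(6J/K)\,\OPT$.

The short coarse bids of a late epoch total at most $\sum_j\min\{3B,Bt_j/m_j\}\le9BJ/K$, by Claim~\ref{clm:short}. Over all late epochs, this is at most $(36J/K)\,\OPT$.

The long coarse bids of all late epochs have radii between $4\cdot2^{-J}\OPT/K$ and $8\,\OPT$. The quotient of these two bounds is $2^{J+1}K\le4\rho K$. A single application of Corollary~\ref{cor:long} bounds their total by $\ceil{\log_\theta(4\rho K)}f(F^*)$.

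Since $\ln\theta=\ln L-O(\ln\ln L)$, we conclude that
\[
\ALG\le\ceil{\log_\theta(4\rho K)}\,f(F^*)+O\Big(\frac L{\ln^2L}\Big)\OPT\le\left(1+O\Big(\frac{\ln\ln L}{\ln L}\Big)\right)\frac L{\ln L}\,\OPT.\qedhere
\]
\end{proof}

\section{Lower Bounds and Optimality}\label{sec:lower}

\subsection{A General Construction}

Theorems~\ref{thm:lower} and~\ref{thm:each} both use a forest of the hidden-path trees of \cite{Fot08,PRS23}. The following definition records which requests are placed at which level of which tree.

\begin{definition}[Block System]
A \emph{block system} has a finite set of labels $c$. Each label has a cost $f_c\ge0$, nonempty \emph{blocks} $I_{c,1},\dots,I_{c,h_c}\subseteq[n]$ with $\max I_{c,k}<\min I_{c,k+1}$, and \emph{lengths} $s_{c,1}>\dots>s_{c,h_c}>s_{c,h_c+1}=0$. All blocks are pairwise disjoint. Define $u_i:=s_{c,k}$ and $v_i:=s_{c,k+1}$ for $i\in I_{c,k}$, and $u_i=v_i=0$ for $i$ in no block. The \emph{value} of the system is
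\[
V:=\min_{\cU}\Big(\sum_{I_{c,k}\notin\cU}f_c+\|u_{\bigcup\cU}\|\Big),
\]
where $\cU$ ranges over all sets of blocks.
\end{definition}

\begin{lemma}\label{lem:blocks}
If a randomized algorithm is $\alpha$-competitive for a monotone norm, then every block system satisfies $V\le\alpha\big(\sum_cf_c+\|v\|\big)$. If there is one label and its blocks partition $[n]$, it suffices that the algorithm be $\alpha$-competitive for uniform costs.
\end{lemma}

\begin{proof}
Let $T$ be a large integer. For each label $c$, take a copy of $[T]^{h_c}$, called \emph{tree $c$}, whose points cost $f_c$. Two of its points are at distance $s_{c,k}$ if they first differ in coordinate $k$. If some index lies in no block, add a point $o$ of cost zero. All remaining pairs of distinct points are at distance $\max_cs_{c,1}$. This is an ultrametric.

Choose $\pi_c\in[T]^{h_c}$ uniformly and independently for each $c$. Place request $i\in I_{c,k}$ at the point $(\pi_{c,1},\dots,\pi_{c,k},1,\dots,1)$ of tree $c$, and place all other requests at $o$. Opening the points $\pi_c$, and $o$ if present, shows that $\OPT\le\sum_cf_c+\|v\|$.

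Fix the algorithm's random bits. The \emph{window} of $I_{c,k}$ consists of the steps from $\min I_{c,k}$ to $\max I_{c,k}$. Call the block \emph{lucky} if one of the first $h_c$ facilities opened in tree $c$ is opened before this window and has $k$th coordinate $\pi_{c,k}$. The requests before the window are independent of $\pi_{c,k}$, so a block is lucky with probability at most $n/T$. Thus, with probability at least $1-n^2/T$, no block is lucky.

On this event, let $\cU$ consist of the blocks $I_{c,k}$ such that the algorithm opens at most $h_c$ facilities in tree $c$ overall, and none of them during the window of $I_{c,k}$. The windows of one label are disjoint, so tree $c$ contains at least as many facilities as there are blocks of $c$ outside $\cU$. Now take $i\in I_{c,k}\in\cU$. Every facility of tree $c$ that is open at step $i$ differs from $x_i$ in coordinate $k$, so $d_i\ge s_{c,k}=u_i$. Hence $\ALG\ge V$.

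Taking expectations gives $(1-n^2/T)V\le\alpha(\sum_cf_c+\|v\|)$. Let $T\to\infty$.
\end{proof}

\subsection{The Leading Constant}\label{sec:sharp}

For a general norm, the connection costs of different blocks need not add up. We force them to, by finding one linear functional that is tight for a vector spread over all scales.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Normalize $\max_i\|e_i\|=1$, so that $\|\ones\|=\sigma$, and let $L:=\ln\sigma$ be large. For $w\in\cD$, put $Z_i:=1+w_1+\dots+w_i$, with $Z_0:=1$, and let $g(w):=(1/Z_1,\dots,1/Z_n)$.

The correspondence $w\mapsto\arg\max_{w'\in\cD}\inprod{w',g(w)}$ on the compact convex set $\cD$ has a closed graph and nonempty convex values. By Kakutani's theorem \cite{Kak41}, it has a fixed point $w$. For this $w$ and $g:=g(w)$,
\[
\frac\sigma{Z_n}\le\|g\|=\sum_i\frac{Z_i-Z_{i-1}}{Z_i}\le\ln Z_n\le\ln(1+\sigma).
\]
The first inequality uses $g\ge\ones/Z_n$, and the last uses $\inprod{w,\ones}\le\sigma$. In particular, $Z_n\ge\sigma/\ln(1+\sigma)$.

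Let $\gamma:=L\ln L$ and $h:=\floor{\log_\gamma Z_n}$. Take one label of cost $1$, with lengths $s_k:=\gamma^{-k}$ for $k\in[h]$ and blocks
\[
I_k:=\{i\in[n]:\gamma^{k-1}\le Z_i<\gamma^k\}\quad(k<h),\qquad I_h:=\{i\in[n]:Z_i\ge\gamma^{h-1}\}.
\]
These partition $[n]$. Since $w_i\le\|e_i\|\le1$ and $Z_n\ge\gamma^h$, each block satisfies
\[
\sum_{i\in I_k}w_i\ge\gamma^k-1-\gamma^{k-1}\ge(1-2/\gamma)\gamma^k,
\]
and in particular is nonempty. So for every set $\cU$ of blocks, $\|u_{\bigcup\cU}\|\ge\inprod{w,u_{\bigcup\cU}}\ge(1-2/\gamma)|\cU|$. It follows that $V\ge(1-2/\gamma)h$.

On the other hand, $v$ vanishes on $I_h$, and $v_i\le g_i/\gamma$ elsewhere. Thus $\|v\|\le\ln(1+\sigma)/\gamma=O(1/\ln L)$. By Lemma~\ref{lem:blocks}, every competitive ratio for uniform costs is at least
\[
\frac{(1-2/\gamma)h}{1+\|v\|}\ge\left(1-O\Big(\frac1{\ln L}\Big)\right)\left(\frac{L-O(\ln L)}{\ln L+\ln\ln L}-1\right)=\left(1-O\Big(\frac{\ln\ln L}{\ln L}\Big)\right)\frac L{\ln L}.\qedhere
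\]
\end{proof}

\subsection{Optimality for Each Submodular Norm}

\begin{proof}[Proof of Theorem~\ref{thm:each}]
Run Algorithm~\ref{alg:submod} with $q=1$ and $\theta\ge4R\ge4$ on any instance, and let $F^*$ be optimal. Call a request long or short according to its bid, and let $\Lambda$ be the sum of $\delta_i$ over the long requests. Observation~\ref{obs:marg}, applied to the short requests, gives
\begin{equation}\label{eq:split}
\|y\|\le\lambda\|\bd^*\|+\Lambda.
\end{equation}
We bound $\Lambda$ by building a block system out of the long requests. We may assume $\Lambda>0$.

First, let $i<i'$ be long requests with $c_i=c_{i'}$. Then
\[
y_{i'}\le d(x_{i'},F_{i'-1})\le d^*_{i'}+d_i^*+d_i<\frac{y_{i'}}\lambda+\frac{y_i}\lambda+y_i,
\]
and therefore
\begin{equation}\label{eq:order}
y_{i'}<(1+1/\theta)\,y_i\le\theta y_i.
\end{equation}

For $c\in F^*$ and $j\in\mathbb Z$, let class $(c,j)$ consist of the long requests with $c_i=c$ and $\theta^{-j-1}<y_i\le\theta^{-j}$. By Lemma~\ref{lem:bids}(b), the marginals $\delta_i$ in one class sum to at most $f(c)$. Choose the parity of $j$ whose classes carry at least $\Lambda/2$. Take the nonempty classes of this parity as blocks, giving class $(c,j)$ the label $c$, the cost $f_c=f(c)$, and the length $\theta^{-j}$. By \eqref{eq:order}, all of class $(c,j)$ arrives before any of class $(c,j')$ when $j'\ge j+2$. So this is a block system.

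For $i$ in a block $(c,j)$, we have $u_i\ge y_i$ and $v_i\le\theta^{-j-2}<y_i/\theta$. Hence $\|v\|\le\|y\|/\theta$. For any set $\cU$ of blocks, Observation~\ref{obs:marg} shows that $\|u_{\bigcup\cU}\|$ is at least the sum of the marginals in $\bigcup\cU$. For each other block, $f_c$ is at least the sum of its marginals. Thus $V\ge\Lambda/2$. Lemma~\ref{lem:blocks}, with $\alpha$ tending to $R$, gives
\[
\Lambda\le2R\big(f(F^*)+\|y\|/\theta\big)\le2Rf(F^*)+\|y\|/2.
\]
Substituting into \eqref{eq:split} and using \eqref{eq:cost},
\[
\ALG\le2\|y\|\le8Rf(F^*)+(8\theta+4)\|\bd^*\|\le9\theta\cdot\OPT.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:order}
For $n\ge2$, the submodular norms $\sum_in^ia_i$ and $\sum_in^{-i}a_i$ have the same $\rho$ and the same $\sigma$. For the first, take one label of cost $1$, blocks $\{k\}$, and lengths $n^{-k}$. Then $V=n$ and $\|v\|<1$, so $R\ge n/2$.

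For the second, run Algorithm~\ref{alg:submod} with $\theta=2$ and $q=1$, for which \eqref{eq:split} and \eqref{eq:order} still hold. The first long request $i$ with center $c$ has $n^{-i}y_i\le f(c)$ by (R2), and all later ones have radius at most $2y_i$. So $\Lambda\le3f(F^*)$, and $R=O(1)$.
\end{remark}

\section{Conclusion}

For symmetric norms, the parameter $\rho$ determines the competitive ratio of online facility location up to a factor $1+o(1)$. For submodular norms, one deterministic algorithm with one tunable parameter is optimal up to a constant for every norm. We mention three limitations that suggest further work.

(i) \emph{Lower-Order Terms.} Our bounds for symmetric norms have relative error $O(\ln\ln\ln\rho/\ln\ln\rho)$. We do not know the second-order term, or whether it depends on the norm.

(ii) \emph{Randomization for Submodular Norms.} We have not optimized the constant $36$ in Theorem~\ref{thm:each}. It would be interesting to find the largest possible gap between the deterministic and randomized ratios.

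(iii) \emph{Other Norms.} Lemma~\ref{lem:thr} uses that a symmetric norm depends only on the number of requests at each distance. Our upper bounds do not address norms that are neither symmetric nor submodular, such as compositions of symmetric norms.

\appendix

\section{Proof of Theorem~\ref{thm:sep}}\label{sec:sep}

The adversary will send groups of requests of rapidly growing size and stop at a random size. The reference set serves the last groups for free, but an online algorithm cannot tell which groups are last. We repeat this $h$ times, under a norm that charges $\Omega(h)$ times more for the last groups than for all the others.

\paragraph*{The norm}
Let $p$ be a large prime, and set
\[
\kappa:=3C+1,\qquad T:=p^\kappa,\qquad h:=\floor{\sqrt{p/\kappa}},\qquad J:=hp^2.
\]
Identify $[J]$ with $[h]\times\mathbb F_p\times\mathbb F_p$. For $r\in[T]^h$ and $t\in[h]$, let $P_{r,t}$ be the polynomial over $\mathbb F_p$ whose coefficients are the $\kappa(t-1)$ base-$p$ digits of $r_1-1,\dots,r_{t-1}-1$. Its degree is less than $\kappa h$. Let
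\[
S_t(r):=\{(t,\xi,P_{r,t}(\xi)):\xi\in\mathbb F_p\}\subseteq[J].
\]
Suppose $r$ and $r'$ first differ in coordinate $t_0$. For $t>t_0$ their polynomials are distinct, so $|S_t(r)\cap S_t(r')|\le\kappa h$. The index $t_0$ contributes at most $p$ to the sum below, and smaller indices do not appear in it. Hence, for all $r$ and $r'$,
\begin{equation}\label{eq:code}
\sum_{t:\,r'_t<r_t}|S_t(r)\cap S_t(r')|\le p+\kappa h^2\le2p.
\end{equation}

For $j\in[J]$ and $\ell\in[T]$, put $s_j:=J^{-j}$ and $m_{j,\ell}:=G^{(j-1)T+\ell}$, where $G:=J^J$. Let $n:=\sum_{j,\ell}m_{j,\ell}$. Let $A_{j,\ell}(a)$ be the average of the $m_{j,\ell}$ largest coordinates of $a$, divided by $s_j$. Define the symmetric norm
\[
\|a\|:=\|a\|_\infty+\max_{r\in[T]^h}\sum_{t=1}^h\sum_{j\in S_t(r)}A_{j,r_t}(a).
\]
We have $1\le\|e_1\|\le1+hp$ and $J^{hp}\le\|\ones\|\le1+hpJ^J$. Thus $\rho\to\infty$ as $p\to\infty$, and $\ln\rho\le p^3$ for large $p$.

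\paragraph*{The instance}
Take a star with center $o$ and, for each $j$ and $\ell$, a leaf $(j,\ell)$ at distance $s_j$ from $o$. Every point costs $2/T$. Draw $r\in[T]^h$ uniformly. For $t=1,\dots,h$, for $\ell=1,\dots,r_t$, and for $j\in S_t(r)$ in increasing order, send a group of $m_{j,\ell}$ consecutive requests at leaf $(j,\ell)$. Place the remaining requests at $o$. Call the $hp$ leaves $(j,r_t)$ with $j\in S_t(r)$ \emph{final}. Let $F^*$ consist of $o$ and the final leaves.

\begin{claim}
We have $\|\bd^*\|\le2p+2$.
\end{claim}

\begin{proof}
Fix $(j,\ell)$. The leaves lexicographically before it receive at most $2m_{j,\ell}/G$ requests, each with $d_i^*\le s_1\le Gs_j/J$. These contribute at most $2/J$ to $A_{j,\ell}(\bd^*)$. Requests at leaves $(j',\ell')$ with $j'>j$ have $d_i^*\le s_j/J$, and contribute at most $1/J$. Requests at leaves $(j,\ell')$ with $\ell'\ge\ell$ contribute at most $1$, and they contribute nothing unless $j\in S_t(r)$ and $\ell<r_t$ for some $t$.

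By \eqref{eq:code}, the sum indexed by any $r'$ in the definition of $\|\bd^*\|$ is therefore at most $3hp/J+2p\le2p+1$. Finally, $\|\bd^*\|_\infty\le1$.
\end{proof}

\begin{claim}
Every online algorithm has $\E[\ALG]\ge hp/3$.
\end{claim}

\begin{proof}
Call a requested leaf \emph{hit} if it is open once its group has been served. If a final leaf $(j,r_t)$ is not hit, all its requests have $d_i\ge s_j$, so $A_{j,r_t}(\bd)\ge1$. Thus $\|\bd\|\ge hp-H$, where $H$ is the number of final leaves that are hit.

Condition on the requests up to the end of the group at $(j,\ell)$, where $j\in S_t(r)$, and on the algorithm's random bits. This determines whether the leaf is hit, and leaves $r_t$ uniform on $\{\ell,\dots,T\}$. If $\ell\le T/2$, the leaf is then final with probability at most $2/T$. The expected number of final leaves with $\ell>T/2$ is at most $2hp/3$. Hence
\[
\E[H]\le2hp/3+(2/T)\,\E|F_n|.
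\]
The last term is exactly the expected opening cost, so $\E[\ALG]\ge hp/3$.
\end{proof}

We now average the assumed guarantee over $r$. Since $(\ln\rho)^C\le p^{3C}=T/p$, the two claims give
\[
\frac{hp}3\le\frac Tp\cdot\frac2T(hp+1)+\beta(2p+2).
\]
For large $p$, it follows that $\beta=\Omega(h)=\Omega_C(\sqrt p)=\Omega_C((\ln\rho)^{1/6})$. \qed

\end{document}
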